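\documentclass[reqno,12pt]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{lemmeB}{Lemma B}
\newtheorem{propo}{Proposition}
\newtheorem{lemme}{Lemma}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bX}{\mathbf{X}}
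\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rad}{rad}

\title{Optimal digit bounds for $p$-adic valuations of Ap\'ery-like numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Delaygue proved that certain multisums of factorial ratios which satisfy an Ap\'ery-like recurrence are divisible by $p^\alpha$, where $\alpha$ counts the base $p$ digits of the index at which the sequence vanishes modulo $p$. We remove each of the two hypotheses in turn. Without the recurrence, we obtain an optimal bound at every prime, and we show that divisibility by $p^\alpha$ is decided by the indices less than $p^d$, where $d$ is the number of variables. Without the multisum, we show that the $p$-Lucas property suffices at all but finitely many primes. At those primes, the exponent $\lceil\alpha/2\rceil$ is valid for an arbitrary P-recursive sequence. We also determine when the conjecture of Deutsch and Sagan holds for generalized Ap\'ery numbers with both exponents at least $2$.
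\end{abstract}

\maketitle

\section{Introduction}

\subsection{Lucas congruences and Beukers' bound}

Let $p$ be a prime and $A$ a $\Z_p$-valued sequence with $A(0)=1$. We call the elements of $\{0,\dots,p-1\}$ \emph{digits}. The sequence $A$ has the \emph{$p$-Lucas property} if
$$
A(v+np)\equiv A(v)A(n)\mod p
$$
for every digit $v$ and every $n\in\N$. Let $\cZ_p(A)$ be the set of digits $v$ such that $p\mid A(v)$, and let $\alpha_p(A,n)$ be the number of base $p$ digits of $n$ which lie in $\cZ_p(A)$. Under the $p$-Lucas property, one such digit makes $A(n)$ divisible by $p$. It is natural to ask whether each of them contributes its own factor $p$, that is, whether
\begin{equation}\label{Beu}
v_p\big(A(n)\big)\geq\alpha_p(A,n)\qquad\text{for all }n\in\N.
\end{equation}
We call \eqref{Beu} \emph{Beukers' bound} at $p$.

\subsection{Earlier results}

Consider the generalized Ap\'ery numbers
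$$
A_{r,s}(n):=\sum_{k=0}^n\binom nk^r\binom{n+k}k^s.
$$
Gessel \cite{Gessel} established the $p$-Lucas property of $A_{2,2}$. Beukers \cite{Beukers} conjectured cases of \eqref{Beu} for $A_{2,2}$ and $A_{2,1}$, and Deutsch and Sagan \cite[Conjecture 5.13]{DS} extended the conjecture to $A_{r,s}$ and all primes. Delaygue \cite{Delaygue} proved Beukers' conjectures by means of Theorem A below, and observed that \eqref{Beu} fails for $A_{2,3}$ at $p=3$. He also proved an analogue of Theorem A for constant terms of powers of Laurent polynomials, which Gorodetsky \cite{Gorodetsky} applied to fourteen of the fifteen sporadic Ap\'ery-like sequences. For related congruences modulo $p^2$, see Straub \cite{Straub}. Earlier, Coster \cite{Coster} had obtained the weaker exponent $\lceil\alpha_p(A,n)/2\rceil$ for the coefficients of certain algebraic series.

Delaygue's theorems need both an explicit formula for $A$ and a differential equation of a special shape. The purpose of this article is to find out what remains when either one is missing.

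\subsection{Notations}

A \emph{run} of $n$ is a maximal block of consecutive digits of $n$ lying in $\cZ_p(A)$. If the runs have lengths $r_1,r_2,\dots$ and $\ell\in\{2,3,\dots,\infty\}$, we put
$$
\alpha_{p,\ell}(A,n):=\alpha_p(A,n)-\sum_j\lfloor r_j/\ell\rfloor .
$$
Thus $\alpha_{p,\infty}=\alpha_p$ and $\alpha_{p,\ell}\geq\alpha_p-\lfloor\alpha_p/\ell\rfloor\geq\lceil\alpha_p/2\rceil$. Let $\ell_p(A)$ be the least $\ell$ for which some integer $n$ with exactly $\ell$ digits, all in $\cZ_p(A)$, satisfies $p^\ell\nmid A(n)$. If there is none, we put $\ell_p(A)=\infty$. Clearly $\ell_p(A)\geq2$.

The remaining notations mostly follow \cite{Delaygue}. Let $\one_1,\dots,\one_d$ be the unit vectors of $\mathbb R^d$, let $\one$ be their sum, and put $|\bx|=\one\cdot\bx$. For tuples $e,f$ of vectors in $\N^d$, with respective sums $|e|$ and $|f|$, and for $\by\in\mathbb R_{\geq0}^d$, set
$$
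\cQ(\by):=\frac{\prod_{\bc\in e}\lfloor\bc\cdot\by\rfloor!}{\prod_{\bc\in f}\lfloor\bc\cdot\by\rfloor!},\qquad
\Delta(\by):=\sum_{\bc\in e}\lfloor\bc\cdot\by\rfloor-\sum_{\bc\in f}\lfloor\bc\cdot\by\rfloor .
$$
Let $\fG$ be the ring of functions $g:\N^d\to\Z_p$ such that $\bm\equiv\bm'\bmod p^k$ implies $g(\bm)\equiv g(\bm')\bmod p^k$, for every $k$. It contains the class $\mathfrak F_p^d$ of \cite{Delaygue}, whose members are limits, on each finite box, of polynomials over $\Z_p$. Put
$$
\fS^g_{e,f}(n):=\sum_{\bm\in\N^d,\;|\bm|=n}\cQ(\bm)g(\bm),\qquad \fS_{e,f}:=\fS^1_{e,f}.
$$
Let $\mathcal D$ be the set of $\bx\in[0,1)^d$ such that $|\bx|\geq1$, or $\bc\cdot\bx\geq1$ for some $\bc$ in $e$ or $f$. We consider two conditions on $(e,f)$.
\begin{itemize}
\item[(L)] $|e|=|f|$, and $\Delta\geq1$ on $\mathcal D$.
\item[(D)] $|e|=|f|$, the tuples are disjoint, $f$ consists of unit vectors, and $e$ is $2$-admissible: for each $k$, at least two members $\bc$ of $e$ satisfy $\bc\geq\one$ or $\bc\geq d\one_k$ coordinatewise.
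\end{itemize}
If $\bx\in[0,1)^d$ and $|\bx|\geq1$, then some coordinate of $\bx$ is at least $1/d$, so (D) gives $\Delta(\bx)\geq2$. It follows that (D) implies (L). Likewise, (L) covers all the multisums whose $p$-Lucas property is proved in \cite[Proposition 2]{Delaygue}.

Finally, let $f_A(z)=\sum A(n)z^n$ and $\theta=z\frac d{dz}$. On sequences, $(\theta B)(n)=nB(n)$. Consider an operator $\sum_{k=0}^qz^kP_k(\theta)$ with $P_k\in\Z_p[X]$ and $P_0(\Z_p^\times)\subset\Z_p^\times$. We say that it is of \emph{type III} if $\prod_{i=1}^{k-1}(X+i)$ divides $P_k$ for all $k\geq2$. Delaygue's two types are special cases: for \emph{type I} the square of this product divides $P_k$, and for \emph{type II} one has $q=2$. His differential hypothesis reads:
\begin{itemize}
\item[(E$_p$)] $f_A$ is annihilated by an operator of type I, or else it is annihilated by an operator of type II and $p-1\in\cZ_p(A)$.
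\end{itemize}

\subsection{Main results}

The statement to be improved is the following.

\begin{theoA}[{\cite[Theorem 1]{Delaygue}}]
If $(e,f)$ satisfies \textup{(D)} and $A=\fS_{e,f}$ satisfies \textup{(E$_p$)}, then Beukers' bound holds at $p$, and $v_p(\fS^g_{e,f}(n))\geq\alpha_p(A,n)-1$ for all $n$ and all $g\in\mathfrak F_p^d$.
\end{theoA}

Our first theorem drops (E$_p$) and weakens (D).

\begin{theo}\label{T1}
Assume that $(e,f)$ satisfies \textup{(L)}. Let $p$ be any prime, $A=\fS_{e,f}$ and $\ell=\ell_p(A)$.
\begin{enumerate}
\item For all $n\in\N$ and $g\in\fG$,
$$
v_p\big(A(n)\big)\geq\alpha_{p,\ell}(A,n)\quad\text{and}\quad v_p\big(\fS^g_{e,f}(n)\big)\geq\alpha_{p,\ell}(A,n)-1.
$$
\item If $\ell$ is finite then, for every $k\geq1$, there is an $n$ with $\alpha_p(A,n)=k\ell$ and $v_p(A(n))=\alpha_{p,\ell}(A,n)=k(\ell-1)$.
\item Either $\ell=\infty$ or $\ell\leq\ell_0$, where $\ell_0$ depends only on $(e,f)$. Under \textup{(D)} one can take $\ell_0=d$. More precisely, under \textup{(D)} one can take for $\ell_0$ the number of orbits of any group of permutations of the $d$ coordinates which preserves the multisets $e$ and $f$.
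\item For every $d\geq2$, some pair $(e,f)$ satisfying \textup{(D)} has $\ell_3(\fS_{e,f})=d$.
\item If \textup{(E$_p$)} holds, then $\ell=\infty$.
\end{enumerate}
\end{theo}

Assertions (1) and (5) contain Theorem A. By (1) and (3), the sufficient condition (E$_p$) is replaced by a necessary and sufficient one: \emph{under \textup{(D)}, Beukers' bound holds at $p$ if and only if it holds for all $n<p^d$}. By (4), the number $d$ cannot be lowered. When the test fails, (2) shows that the best constant in front of $\alpha_p(A,n)$ is exactly $1-1/\ell$.

Our second theorem drops the multisum. Recall that a sequence is \emph{P-recursive} if it satisfies a nontrivial linear recurrence with polynomial coefficients.

\begin{theo}\label{T2}
Let $A$ be a P-recursive sequence of rational numbers with $A(0)=1$. There is a constant $C$ such that the following assertions hold for every prime $p>C$ for which $A$ is $\Z_p$-valued and has the $p$-Lucas property.
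\begin{enumerate}
\item For all $n$, we have $v_p(A(n))\geq\alpha_{p,2}(A,n)\geq\lceil\alpha_p(A,n)/2\rceil$.
\item If $f_A$ is annihilated by an operator of type III, then Beukers' bound holds at $p$ if and only if $p^2$ divides $A(v+wp)$ for all $v,w\in\cZ_p(A)$.
\item If \textup{(E$_p$)} holds, then Beukers' bound holds at $p$.
\end{enumerate}
\end{theo}

No constant term formula, geometric origin or Frobenius structure is assumed.

\begin{Remark}
Assertion (1) of Theorem \ref{T2} is optimal at every odd prime. Indeed, $f_A=(1-4z^2)^{-1/2}$ has the $p$-Lucas property, and for $n=1+p+\dots+p^{2k-1}$ we have $\alpha_p(A,n)=2k$, whereas Kummer's theorem gives $v_p\binom n{n/2}=k$. Exceptional primes cannot be avoided either. The series $1+pz^{pN}$ has the $p$-Lucas property and is annihilated by the type I operator $\theta(\theta-pN)$, but it violates (1) and (3) as soon as $N$ has three nonzero digits. We do not know whether a finite test as in Theorem \ref{T1}(3) exists for every P-recursive sequence.
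\end{Remark}

Our third theorem concerns the conjecture of Deutsch and Sagan.

\begin{theo}\label{T3}
Let $r,s\geq2$. Then $A_{r,s}$ satisfies Beukers' bound at every prime if and only if $r=s=2$. In all other cases, $\ell_p(A_{r,s})=2$ for some prime $p$.
\end{theo}

We do not classify the pairs with $r=1$ or $s=1$.

\subsection{Auxiliary results}

For a digit $v$ and a sequence $B$, put $(T_vB)(n)=B(v+np)$. A \emph{tower} over $A$ is a sequence of pairs $(A_i,\fB_i)_{i\geq0}$, where $\fB_i$ is a $\theta$-stable $\Z_p$-module of $\Z_p$-valued sequences and $A_i\in\fB_i$, such that for all $i$ and all digits $v$,
$$
A_0=A,\qquad A_i(0)=1,\qquad A_i\equiv A\bmod p,\qquad T_v\fB_i\subset\Z_pA_{i+1}+p\fB_{i+1}.
$$
It is \emph{constant} if $(A_i,\fB_i)$ does not depend on $i$. This notion is modelled on Condition $(a)$ of \cite[Proposition 1]{Delaygue}; compare also the $p$-linear schemes of \cite{Schemes}. Evaluating at $n=0$, we see that
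\begin{equation}\label{defN}
T_vB=B(v)A_{i+1}+pN_vB
\end{equation}
defines a linear map $N_v:\fB_i\to\fB_{i+1}$, whose dependence on $i$ we leave implicit. For a word of digits $w=w_0\cdots w_{k-1}$, of length $|w|=k\geq1$, and for $B\in\fB_i$, put
$$
\gamma_i(B,w):=(N_{w_{k-2}}\cdots N_{w_0}B)(w_{k-1}),\qquad\gamma_i(w):=\gamma_i(A_i,w).
$$
The word $w$ is \emph{critical} if all its letters lie in $\cZ_p(A)$ and $\gamma_i(w)$ is a unit for some $i$. A critical word has length at least $2$.

\begin{propo}\label{P1}
Consider a tower over $A$, and let $\ell\in\{2,3,\dots,\infty\}$ be the least length of a critical word. Then, for all $n\in\N$ and $B\in\fB_0$,
$$
v_p\big(A(n)\big)\geq\alpha_{p,\ell}(A,n)\quad\text{and}\quad v_p\big(B(n)\big)\geq\alpha_{p,\ell}(A,n)-1.
$$
If the tower is constant, then $\ell=\ell_p(A)$. If moreover the expansion of $n$ consists of $k$ copies of a critical word of length $\ell$, then $v_p(A(n))=k(\ell-1)$.
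\end{propo}

\begin{propo}\label{P2}
Let $(A,\fB)$ be a constant tower. Let $\fW\subset\fB$ be a submodule generated by $\ell_0+1$ elements which contains $A$ and $\theta A$. Assume that $N_vB\in\fW+p\fB$ whenever $B\in\fW$ and $v$ is a digit with $p\mid B(v)$. Then $\ell_p(A)\leq\ell_0$ or $\ell_p(A)=\infty$.
\end{propo}

To pass from (E$_p$) to our criteria we use the following known result.

\begin{lemmeB}[{\cite[Lemma 1]{Delaygue}}]
Let $A$ have the $p$-Lucas property and satisfy \textup{(E$_p$)}, with $A(0)=1$. Let $r\in\N$ be such that $v_p(A(n))\geq\min(r,\alpha_p(A,n))$ for all $n$. Then $p^{r+1}$ divides $A(v+mp)$ whenever $v\in\cZ_p(A)$ and $\alpha_p(A,m)\geq r$.
\end{lemmeB}

\subsection{Applications of Theorem \ref{T1}}

If (D) holds and a transitive group preserves $e$ and $f$, then $\ell_0=1$, which forces $\ell=\infty$. Hence, for all $d\geq2$, $r\geq2$ and $s\geq0$, the numbers
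$$
\sum_{k_1+\dots+k_d=n}\left(\frac{n!}{k_1!\cdots k_d!}\right)^r\prod_{i=1}^d\binom{2k_i}{k_i}^s
$$
satisfy Beukers' bound at every prime. This includes $\sum_k\binom nk^r$ for every $r\geq2$, while the list in \cite{Delaygue} stops at $r=4$. No recurrence has to be computed.

For $A_{r,s}$ with $r,s\geq1$, we have $\Delta(x,y)=r\lfloor x+y\rfloor+s(\lfloor2x+y\rfloor-\lfloor x+y\rfloor)$ on $[0,1)^2$, so (L) holds. Therefore
$$
v_p\big(A_{r,s}(n)\big)\geq\lceil\alpha_p(A_{r,s},n)/2\rceil
$$
for all $p$ and $n$. By Theorems \ref{T1}(2) and \ref{T3}, the factor $1/2$ is optimal for each pair $r,s\geq2$ other than $(2,2)$.

\subsection{Structure of the article}

Section \ref{S2} contains the proof of Theorem \ref{T3}, and Section \ref{S3} those of Propositions \ref{P1} and \ref{P2}. In Section \ref{S4} we build a tower from a differential equation and deduce Theorem \ref{T2}. In Section \ref{S5}, which is independent of Section \ref{S4}, we build a constant tower from a multisum and deduce Theorem \ref{T1}.

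\section{Proof of Theorem \ref{T3}}\label{S2}

The case $r=s=2$ is covered by Theorem A. Let $A=A_{r,s}$ with $r,s\geq2$, and assume that $\ell_p(A)>2$ for all $p$. We must show that $r=s=2$.

Put $\tau(n,k)=\binom nk^r\binom{n+k}k^s$. Let $v\in\cZ_p(A)$, $n=v+vp$ and $v^*=\min(v,p-1-v)$. If $a$ is a digit with $a>v^*$, then $p$ divides one of the two binomial coefficients in $\tau(n,a+mp)$, so $p^2$ divides this term. Hence
$$
A(n)\equiv\sum_m\tau(n,mp)R(n,mp)\mod p^2,
$$
where
$$
R(X,Y):=\sum_{a=0}^{v^*}\prod_{j=1}^a\frac{(X-Y+1-j)^r(X+Y+j)^s}{(Y+j)^{r+s}}.
$$
We have $R(n,0)\equiv A(v)\equiv0$ and $\tau(n,mp)\equiv\tau(v,m)$ modulo $p$. Thus $R(n,0)\sum_m\tau(n,mp)$ is divisible by $p^2$, and Taylor's formula in $Y$ gives
\begin{equation}\label{two}
A(v+vp)\equiv p\,\sigma(v)M(v)\mod p^2,
\end{equation}
with
$$
\sigma(v):=\sum_{a=1}^{v^*}\tau(v,a)\sum_{j=1}^a\left(\frac s{v+j}-\frac r{v+1-j}-\frac{r+s}j\right),\qquad M(v):=\sum_mm\,\tau(v,m).
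$$

Let $p$ be odd and $v\in\{1,p-2\}$, so that $v^*=1$. Then $v\in\cZ_p(A)$ if and only if $\tau(v,1)=v^r(v+1)^s\equiv-1\bmod p$. In that case $M(v)\equiv-1$, and $\sigma(v)M(v)$ is congruent to $-(4r+s)/2$ for $v=1$ and to $-(4s+r)/2$ for $v=p-2$. Writing $\rad$ for the product of the distinct prime factors, we conclude that
\begin{equation}\label{rad}
\rad(2^s+1)\mid4r+s\qquad\text{and}\qquad\rad\big(2^r+(-1)^{r+s}\big)\mid4s+r.
\end{equation}

Let $m\geq5$, and let $N=2^m+1$, or $N=2^m-1$ with $m$ odd. By Zsigmondy's theorem \cite{Zsigmondy}, $N$ has a prime factor congruent to $1$ modulo $2m$. By \cite{Mihailescu}, $N$ is not a perfect power. So either $N$ is prime or $\rad N\geq3(2m+1)$, and in both cases $\rad N>5m$. For even $m\geq10$ we get $\rad(2^m-1)\geq3\rad(2^{m/2}+1)>5m$, and $\rad(2^8-1)=255$. Thus $\rad(2^m\pm1)>5m$ for all $m\geq7$, and \eqref{rad} forces $\max(r,s)\leq6$.

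For $s=2,\dots,6$, the values of $\rad(2^s+1)$ are $5,3,17,33,65$. The first condition in \eqref{rad} therefore leaves only $(r,s)=(2,2),(3,3),(6,3)$. The second one excludes $(6,3)$, as $21\nmid18$. For $(3,3)$, take the prime $p=A(2)=433$ and $v=2$. Then $\sigma(2)=-54\cdot73$ and $M(2)=648$ are units, so $\ell_p(A)=2$ by \eqref{two}. Only $(2,2)$ remains.\hfill$\square$

\section{Proofs of Propositions \ref{P1} and \ref{P2}}\label{S3}

We write $\cZ=\cZ_p(A)$. For a word $w$, we write $B(w)$ for $B(\sum w_jp^j)$, and $\alpha(w)$ for the number of letters of $w$ in $\cZ$.

\subsection{Proof of Proposition \ref{P1}}

For $B\in\fB_i$ we have
\begin{equation}\label{blocks}
B(w)=\sum_{w=u_1\cdots u_r}p^{|u_1|-1}\gamma_i(B,u_1)\prod_{j=2}^rp^{|u_j|-1}\gamma_{i+|u_1\cdots u_{j-1}|}(u_j),
\end{equation}
where the sum runs over all ways of cutting $w$ into nonempty blocks. This follows by induction on $|w|$: the first term of \eqref{defN}, with $v=w_0$, gives the cuttings with $|u_1|=1$, and the second term gives the others. For constant term sequences, a decomposition of this form is due to Mellit and Vlasenko \cite[Lemma 1]{MV}, and it is used in \cite{Delaygue}.

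A factor $p^{|u|-1}\gamma_j(u)$ has valuation at least $\alpha(u)-1$, and at least $\alpha(u)$ if $u$ is not critical. Indeed, if some letter of $u$ is outside $\cZ$, then $\alpha(u)\leq|u|-1$. A run of length $r$ contains at most $\lfloor r/\ell\rfloor$ disjoint critical blocks. This proves the bound for $A$. For a general $B\in\fB_0$, the first block loses at most one more factor $p$.

Assume that the tower is constant, and omit the index $i$. If $w$ is a word over $\cZ$ with $|w|\leq\ell$, no proper block of $w$ is critical, so $A(w)\equiv p^{|w|-1}\gamma(w)\bmod p^{|w|}$. Hence $\ell=\ell_p(A)$. Now let $w$ be critical of length $\ell$. The only cutting of $w^k$ with $k$ critical blocks is the one into $k$ copies of $w$. Its term in \eqref{blocks} has valuation $k(\ell-1)$, and all other terms have larger valuation.\hfill$\square$

\subsection{Proof of Proposition \ref{P2}}

In any tower we have $N_v\theta A_i=vN_vA_i+\theta T_vA_i$, and $T_vA_i\in p\fB_{i+1}$ if $v\in\cZ$. Consequently,
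\begin{equation}\label{theta}
\gamma_i(\theta A_i,w)\equiv w_0\,\gamma_i(w)\mod p\qquad\text{for every word $w$ over $\cZ$.}
\end{equation}

We adapt the usual rank argument for the vanishing of a weighted automaton. Assume that $\ell=\ell_p(A)$ is finite, and let $w$ be a critical word of length $\ell$. Put $B_0=A$ and $B_{j+1}=N_{w_j}B_j$ for $0\leq j\leq\ell-2$. For these $j$, the number $B_j(w_j)=\gamma(w_0\cdots w_j)$ is divisible by $p$. By induction, $B_0,\dots,B_{\ell-1}$ belong to $\fW+p\fB$.

For $0\leq k<\ell$, consider the linear form $\psi_k(B)=\gamma(B,w_k\cdots w_{\ell-1})\bmod p$ on $\fB/p\fB$. The value
$$
\psi_k(B_j)=\gamma(w_0\cdots w_{j-1}w_k\cdots w_{\ell-1})\bmod p
$$
is zero for $j<k$ and nonzero for $j=k$. Next, let $B^*=\theta A-w_0A\in\fW$. By \eqref{theta}, $\psi_k(B^*)=(w_k-w_0)\psi_k(A)=0$ for all $k$. However $B^*\notin p\fB$, because $B^*(0)=-w_0$ and $0\notin\cZ$. Hence $B_0,\dots,B_{\ell-1},B^*$ are linearly independent in $(\fW+p\fB)/p\fB$, and $\ell+1\leq\ell_0+1$.\hfill$\square$

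\section{Proof of Theorem \ref{T2}}\label{S4}

The idea is as follows. Up to a twist by units, the sequence $A(np)$ satisfies a differential equation of the same order as that of $A$, possibly with $p$ in the denominators. Since $A(np)\equiv A(n)$, such denominators would produce a short relation modulo $p$ between derivatives of $A$. This is impossible for large $p$, so the construction can be iterated.

\subsection{Choice of the constant $C$}

We identify a sequence $B$ with the series $\sum B(n)t^n/n!$. Then $\theta=t\frac d{dt}$ and $(tB)(n)=nB(n-1)$. The set $\cH$ of $\Z_p$-valued sequences is a module over $\Lambda:=\Z_p[[t]]$, and $t^p\cH\subset p\cH$. We also use the subring $\Lambda':=\Z_p[[pt]]$. A bar denotes reduction modulo $p$.

The series $A$ satisfies a differential equation of minimal order $\rho\geq1$,
\begin{equation}\label{ode}
\sum_{j=0}^\rho q_j(t)\theta^jA=0,\qquad q_j\in\Z[t],\qquad P(X):=\sum_{j=0}^\rho q_j(0)X^j\neq0.
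\end{equation}
Note that $P(0)=0$. Let $\rho_0$ be the number of integer roots of $P$, with multiplicity, and let $c\geq1$ be an integer bounding their absolute values. Put $c'=c+\rho^3+1$ and $K=\rho^2+\max\deg q_j$. We choose $C$ so that, for every prime $p>C$ with $A\in\cH$:
\begin{itemize}
\item[(a)] the $t^k\theta^jA$, for $0\leq k\leq K$ and $0\leq j<\rho$, are linearly independent in $\bar\cH$;
\item[(b)] the leading coefficient of $P$, its nonzero roots, and the differences of its distinct roots are $p$-adic units;
\item[(c)] $p>2c'$, and each integer in $[-c',c']$ has the same multiplicity as a root of $P$ and of $\bar P$.
\end{itemize}
Condition (a) can be met because these sequences are linearly independent over $\Q$, so that a fixed maximal minor of their matrix of values is nonzero. From now on, $p$ is as in Theorem \ref{T2}.

For a digit $v$, put
$$
C_v\Big(\sum b_nt^n\Big):=v!\sum b_{v+np}(-pt)^n.
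$$
Define $\omega(0)=1$ and $\omega(v+np)=\omega(n)\,v!\,n!\,(-p)^n/(v+np)!$. Wilson's theorem gives $\omega(n)\in1+p\Z_p$. For digits $u\leq v$, and with $\omega B$ denoting the termwise product, we have
\begin{gather}
T_v(\omega B)=\omega\,C_vB,\qquad C_uB=\frac{u!}{v!}C_v(t^{v-u}B),\label{C1}\\
C_v(t^pB)=-pt\,C_vB,\qquad C_v\theta B=(v+p\theta)C_vB.\label{C2}
\end{gather}
In particular $C_v\cH\subset\cH$ and $C_vB\equiv T_vB\bmod p$ for $B\in\cH$. Let $\kappa:\cH\to\bar\cH$ be given by
$$
\kappa(B)(v+np)=B(v+np)-B(v)A(n)\bmod p.
$$
This map commutes with $t$ and $\theta$. It is $\Lambda$-linear since $t^p$ kills $\bar\cH$, and $\kappa(A)=0$ by the $p$-Lucas property.

\subsection{Models and their descent}

A \emph{model} is a triple $(F,\pi,\eps)$ with the following properties.
\begin{itemize}
\item $F$ is a free $\Lambda$-module of rank at most $\rho$, with an operator $\theta$ satisfying Leibniz' rule.
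\item $\pi:F\to\cH$ is $\Lambda$-linear, commutes with $\theta$, and satisfies $\kappa\circ\pi=0$.
\item $\eps\in F$, $\pi(\eps)(0)=1$ and $\pi(\eps)\equiv A\bmod p$.
\end{itemize}
The \emph{exponents} of $F$ are the eigenvalues of $\theta$ on $F/tF$.

Let $\nu=\deg P$. By \eqref{ode} and (b), Euclidean division by $P$ gives
$$
\Z_p[t,\theta]A\subset\sum_{j<\nu}\Z_p\theta^jA+t\,\Z_p[t,\theta]A.
$$
Iterating, we get $P(\theta)A=t\sum_{j<\nu}b_j\theta^jA$ with $b_j\in\Lambda$. This relation defines a model $F_0$ with basis $(\theta^j\eps)_{j<\nu}$ and $\pi(\eps)=A$. Its exponents are the roots of $P$. By (b), those with residue in $\F_p$ lie in $\Z_p$.

The next lemma is a formal version of the Frobenius antecedent construction (see \cite{CD}).

\begin{lemme}\label{L1}
Let $v$ be a digit, and let $F$ be a model whose exponents with residue in $\F_p$ lie in $\Z_p$. There exist a free $\Lambda'$-module $F'$, a $\Lambda'$-linear surjection $\pi':F'\to C_v\pi(F)$, and an operator $\theta$ on $F'[1/p]$ which satisfies Leibniz' rule, commutes with $\pi'$ and maps $F'$ into $p^{-1}F'$. The rank of $F'$ is the number of exponents $\lambda$ of $F$ in $\Z_p$. The eigenvalues of $\theta$ on $F'[1/p]/tF'[1/p]$ are the corresponding numbers
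\begin{equation}\label{shift}
(\lambda+k-v)/p,\qquad\text{where $k$ is the digit such that $\lambda+k\equiv v\bmod p$.}
\end{equation}
\end{lemme}

\begin{proof}
Apply Fitting's lemma to $\theta$ on the finite modules $F/(p^h,t^h)F$ and pass to the limit. We obtain
\begin{equation}\label{Fit}
F=F^{(0)}\oplus\dots\oplus F^{(p-1)}\oplus F^{(*)},
\end{equation}
where $\theta-u$ is topologically nilpotent on $F^{(u)}$ and invertible on the other summands. Since $\theta t^p=t^p(\theta+p)$, the summands are modules over the local ring $\Z_p[[t^p]]$. They are free because $F$ is. The eigenvalues of $\theta$ on $F/t^pF$ are the $\lambda+k$, with $\lambda$ an exponent and $k$ a digit. Those on $F^{(v)}/t^pF^{(v)}$ are the ones with residue $v$.

For $h>n$, the map $\xi\mapsto\pi(\xi)(n)\bmod p^h$ factors through $F/(p^h,t^h)F$ and turns $\theta$ into multiplication by $n$. Hence $\pi(F^{(*)})=0$, and the sequences in $\pi(F^{(u)})$ are supported on $u+p\N$. In particular $C_v\pi(F)=C_v\pi(F^{(v)})$.

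Let $F'$ be $F^{(v)}$, regarded as a $\Lambda'$-module through the isomorphism $\Z_p[[t^p]]\to\Lambda'$, $t^p\mapsto-pt$. Take $\pi'=C_v\pi$, and take $(\theta-v)/p$ as the new operator. All the assertions now follow from \eqref{C2}.
\end{proof}

We keep the notations of Lemma \ref{L1}, and extend $\theta$ and $\pi'$ to $V:=\Lambda[1/p]\otimes_{\Lambda'}F'$. By \eqref{C1}, there is $\eps'\in F'$ with $\pi'(\eps')=C_0\pi(\eps)$. This sequence takes the value $1$ at $0$, and it is congruent to $A$ by the $p$-Lucas property. Put $\eps_j=\theta^j\eps'$ and $E=\sum_{j<\rho}\Lambda\eps_j$. For $j\leq\rho$ we have
$$
\eps_j\in p^{-\rho}F',\qquad\pi'(\eps_j)\in\theta^jA+p\cH.
$$

\begin{lemme}\label{L2}
The rank of $F'$ is $\rho$. There is a free $\theta$-stable $\Lambda$-module $F^+$, with $E\subset F^+\subset V=F^+[1/p]$, such that:
\begin{itemize}
\item[(i)] $F^+$ contains every $\xi\in p^{-\rho}F'$ for which $\pi'(\xi)\in\cH$;
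\item[(ii)] the image $\bar E$ of $E$ in $\bar F^+$ contains $t^{\rho^2}\bar F^+$, it is free over $\F_p[[t]]$ with basis $(\bar\eps_j)_{j<\rho}$, and $\sum_{j=0}^\rho\bar q_j\bar\eps_j=0$.
\end{itemize}
\end{lemme}

\begin{proof}
Let $\cO$ be the localization of $\Lambda$ at the prime ideal $p\Lambda$, and write $v_p$ for its valuation. Fix a basis of $F'$, and let $U$ be the matrix whose rows are the coordinates of $\eps_0,\dots,\eps_{\rho-1}$. Its entries lie in $p^{-\rho}\Lambda'$. So if $\tilde U$ denotes its truncation at degree $\rho$, then $U-\tilde U$ has entries in $p\Lambda$.

Call a row $a\in\Z_p[t]^\rho$ \emph{short} if it is nonzero modulo $p$ and has degree at most $\rho^2$. For a short row, the entries of $a\tilde U$ cannot all lie in $p\Lambda$. Otherwise $\sum a_j\pi'(\eps_j)\in p\cH$, because $\pi'(F')\subset\cH$, and this contradicts (a).

If $\tilde U$ had rank less than $\rho$, Cramer's rule and a scaling by a power of $p$ would give a short row with $a\tilde U=0$. So $F'$ has rank $\rho$ and $\det\tilde U\neq0$. Each row of $\tilde U^{-1}$ can be written $a/b$, with $a$ short and $b\in\Q_p[t]$. Since $a\tilde U$ is $b$ times a unit vector, we have $v_p(b)\leq0$. Thus $\tilde U^{-1}$ has entries in $\cO$, and
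$$
v_p(\det U)=v_p(\det\tilde U)=-k\quad\text{for some }k\geq0.
$$
Put $\delta=p^k\det U$. Then $\bar\delta\neq0$ and $\delta\in\Lambda\cap p^{-\rho^2}\Lambda'$. Observe that every element of $\Lambda\cap p^{-\rho^2}\Lambda'$ reduces to a polynomial of degree at most $\rho^2$.

Since $\delta V\subset E[1/p]$, $\delta\in\cO^\times$ and $\Lambda[1/p]\cap\cO=\Lambda$, we may define
$$
F^+:=V\cap\bigoplus_{j<\rho}\cO\eps_j=\{\xi\in V:\delta\xi\in E\}.
$$
Let $\xi$ be as in (i). By Cramer's rule,
\begin{equation}\label{Cramer}
\delta\xi=\sum_{j<\rho}\delta_j\eps_j,\qquad\delta_j\in p^{-\rho^2}\Lambda'.
\end{equation}
If $h=-\min v_p(\delta_j)$ were positive, applying $p^h\pi'$ would give a nontrivial relation $\sum p^h\delta_j\theta^jA=0$ in $\bar\cH$, of degree at most $\rho^2$, contrary to (a). So all $\delta_j$ lie in $\Lambda$, which proves (i). In particular $\eps_\rho\in F^+$, and therefore $F^+$ is $\theta$-stable.

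The module $F^+\subset\delta^{-1}E$ is finitely generated, and $\bar F^+$ embeds in $\bigoplus_{j<\rho}\F_p((t))\bar\eps_j$. So $\bar F^+$ is free of rank $\rho$ over $\F_p[[t]]$. By Nakayama's lemma, $F^+$ is generated by $\rho$ elements, and it is free since it has rank $\rho$. Moreover $t^{\rho^2}\bar F^+\subset\bar\delta\bar F^+\subset\bar E$.

Finally, take $\xi=\eps_\rho$ in \eqref{Cramer}, apply $\pi'$, and compare with \eqref{ode}. We get $\sum_{j<\rho}(q_\rho\delta_j+\delta q_j)\theta^jA=0$ in $\bar\cH$. By (a), $\bar q_\rho\bar\delta_j=-\bar\delta\bar q_j$ for all $j<\rho$. Hence $\bar\delta\sum_{j\leq\rho}\bar q_j\bar\eps_j=0$, which completes the proof of (ii).
\end{proof}

Applied to $F_0$, the two lemmas show that $P$ has degree $\rho$ and that all its roots lie in $\Z_p$. In particular, $q_\rho$ is invertible in $\Lambda$, and we may take \eqref{ode} itself as the relation defining $F_0$. It also follows that, in Lemma \ref{L2}, $\bar E$ is always $\theta$-stable and the eigenvalues of $\theta$ on $\bar E/t\bar E$ are the roots of $\bar P$. The exponents of $F^+$ are the numbers \eqref{shift}, because $F^+[1/p]=V$.

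\begin{lemme}\label{L3}
Assume that at least $\rho_0$ exponents of $F^+$ belong to $\{0,1\}$. Then $P$ has no negative integer root, and $(F^+,\pi',\eps')$ is a model.
\end{lemme}

\begin{proof}
The space $G=\bar F^+/\bar E$ has dimension at most $\rho^3$ over $\F_p$. For $a\in\Z$, let $m(a)$, $\mu(a)$ and $\mu^+(a)$ be the multiplicities of $\bar a$ as an eigenvalue of $\theta$ on $G$, $\bar E/t\bar E$ and $\bar F^+/t\bar F^+$ respectively. Filtering $\bar F^+/t\bar E$ first by $\bar E$ and then by $t\bar F^+$, we obtain
\begin{equation}\label{mult}
m(a)+\mu(a)=\mu^+(a)+m(a-1).
\end{equation}
Choose integers $a_0\in[-c',-c-1]$ and $a_1\in[c+1,c']$ with $m(a_0)=m(a_1)=0$. By \eqref{mult} and (c),
$$
\sum_{a_0<a\leq a_1}\mu^+(a)=\sum_{a_0<a\leq a_1}\mu(a)=\rho_0.
$$
As $\mu^+(0)+\mu^+(1)\geq\rho_0$, we have $\mu^+(a)=0$ for $a_0<a<0$. Induction on $a$ in \eqref{mult} gives $m(a)=\mu(a)=0$ in this range. So $P$ has no negative integer root, and $m(-1)=0$.

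We claim that a $\Lambda$-linear map $\chi:F^+\to\bar\cH$ which commutes with $\theta$ and kills $\eps'$ is zero. Its image is a quotient of $G$, on which $t$ is nilpotent. If this image were nonzero, it would contain some $B\neq0$ with $tB=0$. Such a $B$ is supported on the integers congruent to $-1$ modulo $p$, so $\theta B=-B$. This contradicts $m(-1)=0$.

Let $b\geq0$ be minimal with $p^b\pi'(F^+)\subset\cH$. If $b\geq1$, the claim applied to $p^b\pi'\bmod p$ contradicts minimality. Hence $\pi'(F^+)\subset\cH$. The claim applied to $\kappa\circ\pi'$ then gives $\kappa\circ\pi'=0$.
\end{proof}

\subsection{Proof of Assertion (1)}

First take $F=F_0$ and $v=0$. The rule \eqref{shift} sends each integer root of $P$ to $0$ or $1$, so $P$ has no negative integer root by Lemma \ref{L3}.

From now on take $v=p-1$. Then \eqref{shift} sends $\Z_p$ to $\Z_p$ and every digit to $0$. By Lemma \ref{L3} and induction, $F_{i+1}:=F_i^+$ is a model for every $i\geq0$, with exponents in $\Z_p$, at least $\rho_0$ of which are $0$. Let $\fM_i\subset\cH$ be the image of $F_i$, and $\phi_i$ the image of its distinguished element. Thus $\phi_0=A$ and $\phi_{i+1}=C_0\phi_i$.

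Let $B\in\fM_i$ and let $u$ be a digit. The sequence $C_uB-B(u)\phi_{i+1}$ belongs to $C_{p-1}\fM_i$ by \eqref{C1}, and to $p\cH$ because $\kappa(B)=0$. By Lemma \ref{L2}(i), it belongs to $p\fM_{i+1}$. By \eqref{C1} again, $(\omega\phi_i,\omega\fM_i)_{i\geq0}$ is a tower over $\omega A$. The sequences $A$ and $\omega A$ have the same valuations, so Proposition \ref{P1} gives Assertion (1).

\subsection{Proof of Assertions (2) and (3)}

Assume that $f_A$ is annihilated by an operator of type III, so that $\sum_kP_k(n-k)A(n-k)=0$. For $k\geq1$, the polynomial $nP_k(n-k)$ is divisible by $n(n-1)\cdots(n-k+1)$. Hence $A$ is annihilated by an element of $\theta P_0(\theta)+t\,\Z_p[t,\theta]$. Divide this element on the right by the operator in \eqref{ode}, which remains minimal over $\Q_p(t)$. The remainder is zero, and the quotient has no pole at $t=0$ since $q_\rho(0)\neq0$. Setting $t=0$, we see that $P$ divides $XP_0(X)$. The nonzero roots of $P$ lie in $\Z_p^\times$, where $P_0$ does not vanish. So all roots of $P$ are $0$.

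It follows that all exponents of all $F_i$ are $0$. In \eqref{mult} we then have $\mu=\mu^+$, so $m$ is constant, hence zero. The eigenvalues of $\theta$ on $\bar F^+/t^{\rho^2}\bar F^+$ lie in $\F_p$, so $G=0$. By Lemma \ref{L2}(ii), every $\bar F_i$ has the basis $(\theta^j\bar\eps)_{j<\rho}$, with the relation $\sum\bar q_j\theta^j\bar\eps=0$. Thus $(\bar F_i,\theta,\bar\eps)$ does not depend on $i$, up to isomorphism.

Let $\eta$ be the component of $\eps\in F_i$ in the summand $F_i^{(0)}$ of \eqref{Fit}. As $\theta$ is nilpotent on $F_i/tF_i$, we have $\eta\equiv\eps\bmod tF_i$. Hence $(\theta^j\eta)_{j<\rho}$ is a basis of $F_i$, and we can write
$$
\eps=\sum_{j<\rho}\sum_{k\geq0}a_{j,k}\,t^k\theta^j\eta,\qquad a_{j,k}\in\Z_p.
$$
The residues $\bar a_{j,k}$ do not depend on $i$, because \eqref{Fit} commutes with reduction modulo $p$. Since $\pi(\eta)$ is the part of $\phi_i$ supported on $p\N$, we get, for every digit $v$,
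$$
C_v\phi_i=v!\sum_{j,k}a_{j,v+kp}(-pt)^k(p\theta)^j\phi_{i+1}.
$$
So there are integers $a_v$ and $b_v$, independent of $i$, such that
\begin{equation}\label{first}
C_v\phi_i\in\phi_i(v)\phi_{i+1}+p(a_v\theta+b_vt)\phi_{i+1}+p^2\fM_{i+1}.
\end{equation}

The condition in Assertion (2) is clearly necessary. Conversely, assume that it holds and that $\cZ=\cZ_p(A)$ is nonempty. Let $v\in\cZ$ and $w=\min\cZ$. Evaluating \eqref{first} at $w$, with $i=0$, gives $b_v\,wA(w-1)\equiv0\bmod p$, whence $p\mid b_v$. By \eqref{first} and \eqref{theta}, for every nonempty word $u$ over $\cZ$ and every $i$, we then have
$$
\gamma_i(vu)\equiv a_vu_0\,\gamma_{i+1}(u)\mod p.
$$
By induction on the length, there is no critical word. Proposition \ref{P1} now gives Beukers' bound, which proves (2).

Operators of types I and II are of type III. So (3) follows from (2) and Lemma B with $r=1$.\hfill$\square$

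\section{Proof of Theorem \ref{T1}}\label{S5}

\subsection{A constant tower}

By (L), the function $\Delta$ is $\Z^d$-periodic and nonnegative. Legendre's formula gives $v_p(\cQ(\by))=\sum_{k\geq1}\Delta(\by/p^k)\geq0$ for all $\by\in\mathbb R^d_{\geq0}$. For $\bx\in[0,1)^d$ and $g\in\fG$, put
$$
S_{\bx,g}(n):=\sum_{\bm\in\N^d,\;\lfloor|\bm+\bx|\rfloor=n}\cQ(\bm+\bx)g(\bm)\in\Z_p.
$$
Let $\fB$ be the $\Z_p$-module spanned by these sequences. It is $\theta$-stable, since $n=|\bm|+\lfloor|\bx|\rfloor$ in the sum. If $\bx\notin\mathcal D$, then $\Delta(\bx)=0$ and $S_{\bx,g}=\fS^g_{e,f}$, which we abbreviate to $\fS^g$.

Let $\Pi(N)$ be the product of the integers in $[1,pN]$ which are prime to $p$, and put
$$
J(\bm):=\frac{\prod_{\bc\in e}\Pi(\bc\cdot\bm)}{\prod_{\bc\in f}\Pi(\bc\cdot\bm)}.
$$
For all $k\geq0$ we have $\Pi(N+p^k)\equiv\Pi(N)\Pi(p^k)\bmod p^{k+1}$. Since $|e|=|f|$, this yields $J(\bm+p^k\one_j)\equiv J(\bm)\bmod p^{k+1}$. As $J(\mathbf0)=1$, we obtain
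\begin{equation}\label{J}
J\in1+p\fG.
\end{equation}

Let $\ba$ be a vector of digits, and put $\bx'=(\ba+\bx)/p\in[0,1)^d$. We use the identity
$$
(pN+k)!=p^{N+\lfloor k/p\rfloor}\big(N+\lfloor k/p\rfloor\big)!\;\Pi(N)\prod_{1\leq j\leq k,\;p\nmid j}(j+pN)
$$
with $N=\bc\cdot\bm$ and $k=\lfloor\bc\cdot(\ba+\bx)\rfloor$, for each $\bc$ in $e$ and $f$. It gives
\begin{equation}\label{Qp}
\cQ(\ba+p\bm+\bx)=p^{\Delta(\bx')}\cQ(\bm+\bx')J(\bm)h_{\ba,\bx}(p\bm),
\end{equation}
where $h_{\ba,\bx}$ is a rational function lying in $\Z_p[[\bX]]$, $\bX=(X_1,\dots,X_d)$, and $h_{\mathbf0,\mathbf0}=1$. The condition $\lfloor|\ba+p\bm+\bx|\rfloor=v+np$ means that $\lfloor|\ba+\bx|\rfloor\equiv v\bmod p$ and $\lfloor|\bm+\bx'|\rfloor=n$. Therefore
\begin{equation}\label{TS}
T_vS_{\bx,g}=\sum_{\ba\,:\,\lfloor|\ba+\bx|\rfloor\equiv v}p^{\Delta(\bx')}S_{\bx',\,Jg_\ba},\qquad g_\ba(\bm):=h_{\ba,\bx}(p\bm)\,g(\ba+p\bm).
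\end{equation}
Here $Jg_\ba\in\Z_p+p\fG$. A term with $\bx'\in\mathcal D$ lies in $p\fB$ by (L), and a term with $\bx'\notin\mathcal D$ lies in $\Z_pA+p\fB$. So $(A,\fB)$ is a constant tower, and Proposition \ref{P1} gives Assertions (1) and (2).

By \eqref{defN}, $A$ has the $p$-Lucas property. If $\ell$ is finite, then (1) gives $v_p(A(n))\geq\min(\ell-1,\alpha_p(A,n))$ for all $n$. Under (E$_p$), Lemma B with $r=\ell-1$ then contradicts the definition of $\ell$. This proves (5).

\subsection{The finite test}

Let $\fW$ be spanned by the $\fS^g$ with $g$ affine over $\Z_p$, and by the $S_{\bx,1}$ with $\Delta(\bx)=1$. The sequence $S_{\bx,1}$ depends only on the integers $\lfloor|\bx|\rfloor$ and $\lfloor\bc\cdot\bx\rfloor$. So the number of generators of $\fW$ is bounded in terms of $(e,f)$. Clearly $A,\theta A\in\fW$.

Apply \eqref{TS} to one of these generators. Each $g_\ba$ is then the sum of a constant, of $p$ times a linear form, and of an element of $p^2\fG$. By \eqref{J}, a term with $\bx'\notin\mathcal D$ lies in $\Z_p\fS^J+p\fW+p^2\fB$. A term with $\Delta(\bx')=1$ lies in $p\fW+p^2\fB$, and the other terms lie in $p^2\fB$. Thus, for $B\in\fW$, there is $b\in\Z_p$ such that
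$$
T_vB\in b\,\fS^J+p\fW+p^2\fB.
$$
Evaluation at $0$ shows that $b\equiv B(v)\bmod p$. If $p\mid B(v)$, then $b\,\fS^J\in bA+p^2\fB$ by \eqref{J}, and so $N_vB\in\fW+p\fB$. Proposition \ref{P2} gives the first part of Assertion (3).

Now assume (D), and let $g$ be affine. In \eqref{TS} with $\bx=\mathbf0$, the terms with $|\ba|\geq p$ lie in $p^2\fB$, because $\Delta(\ba/p)\geq2$. For $|\ba|=v$, we have
$$
\cQ(\ba+p\bm)=\cQ(\bm)J(\bm)R_\ba(p\bm),\qquad
R_\ba(\bX):=\frac{\prod_{\bc\in e}\prod_{j=1}^{\bc\cdot\ba}(j+\bc\cdot\bX)}{\prod_{\bc\in f}\prod_{j=1}^{\bc\cdot\ba}(j+\bc\cdot\bX)},
$$
since $\cQ(p\bm)=\cQ(\bm)J(\bm)$ by \eqref{Qp}. As $f$ consists of unit vectors, $R_\ba\in\Z_p[[\bX]]$. The series
$$
R(\bX):=\sum_{|\ba|=v}g(\ba+\bX)R_\ba(\bX)
$$
has constant term $\fS^g(v)$. Let $g^{(v)}$ be its linear part. If $p\mid\fS^g(v)$, then $J(\bm)R(p\bm)$ belongs to $\fS^g(v)+pg^{(v)}+p^2\fG$, so that
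\begin{equation}\label{lin}
N_v\fS^g\in\fS^{g^{(v)}}+p\fB.
\end{equation}
If a group of permutations preserves $e$, $f$ and $g$, then it preserves $R$, hence $g^{(v)}$. The invariant affine functions include $1$ and $|\bm|$, and they form a module whose rank is the number of orbits plus one. Proposition \ref{P2}, applied to the corresponding sequences $\fS^g$, completes the proof of (3).

\subsection{Optimality of the test}

It remains to prove (4). Let $p=3$ and $d\geq2$. For a symmetric matrix $(c_{jk})$ of nonnegative integers, the factorial ratio
$$
\cQ(\bm)=\left(\frac{|\bm|!}{m_1!\cdots m_d!}\right)^3\prod_k\binom{2m_k}{m_k}^{c_{kk}}\prod_{j<k}\binom{m_j+m_k}{m_j}^{c_{jk}}
$$
satisfies (D). Put $s_k=(-1)^{c_{kk}}$. Modulo $3$ and terms of degree at least $2$, we have
$$
R_{\one_k}(\bX)\equiv s_k\Big(1+\sum_jc_{jk}X_j\Big).
$$
Equip $\F_3^d$ with the form $\langle\bx,\by\rangle=\sum s_kx_ky_k$, and let $\Phi$ be the self-adjoint matrix $(c_{jk}s_k)$. The parity of $c_{kk}$ and its residue modulo $3$ can be prescribed independently. So every choice of signs $s_k$ and of a self-adjoint $\Phi$ occurs.

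Assume that $\sum s_k\equiv0\bmod3$. To an affine function $g$, attach the vector $\bx_g=(g(\one_k))_k\in\F_3^d$. Then $\fS^g(1)\equiv\langle\bx_g,\one\rangle$, and the vector attached to $g^{(1)}$ is $\Phi\bx_g$. By \eqref{lin}, the word $1^k$ made of $k$ digits $1$ satisfies
\begin{equation}\label{walk}
\gamma(1^k)\equiv\langle\Phi^{k-1}\one,\one\rangle\mod3,
\end{equation}
provided that the right-hand side vanishes for all smaller $k$.

Take $d/2$ of the signs negative if $d$ is even, and $(d+3)/2$ of them if $d$ is odd. Then $\sum s_k\equiv0\bmod 3$, so $\one$ is isotropic, and the discriminant is $(-1)^{\lfloor d/2\rfloor}$. On $\F_3[Y]/(Y^d)$, the bilinear form which sends $(a,b)$ to the coefficient of $Y^{d-1}$ in $ab$ has the same dimension and discriminant, and $1$ is isotropic. The two spaces are therefore isometric, and by Witt's theorem some isometry sends $1$ to $\one$. Let $\Phi$ correspond to multiplication by $Y$. By \eqref{walk}, $\gamma(1^k)$ is divisible by $3$ for $k<d$, and is a unit for $k=d$.

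Finally, the only term of $A(2)$ which depends on $c_{12}$ is $\cQ(\one_1+\one_2)=2^{3+c_{11}+c_{22}+c_{12}}$. Replacing $c_{12}$ by $c_{12}+3$ changes its sign modulo $3$ and does not affect $\Phi$. So we may assume that $3\nmid A(2)$. Then $\cZ_3(A)=\{1\}$ and $\ell_3(A)=d$. This completes the proof of Theorem \ref{T1}.\hfill$\square$

\begin{thebibliography}{99}

\bibitem{Beukers} F. Beukers, \emph{Congruence properties of coefficients of solutions of Picard--Fuchs equations}, Groupe de travail d'analyse ultram\'etrique \textbf{14} (1986--1987).

\bibitem{Schemes} F. Beukers, \emph{$p$-Linear schemes for sequences modulo $p^r$}, arXiv:2211.15240.

\bibitem{CD} G. Christol and B. Dwork, \emph{Modules diff\'erentiels sur des couronnes}, Ann. Inst. Fourier \textbf{44} (1994), 663--701.

\bibitem{Coster} M. J. Coster, \emph{Congruence properties of coefficients of certain algebraic power series}, Compositio Math. \textbf{68} (1988), 41--57.

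\bibitem{Delaygue} \'E. Delaygue, \emph{Arithmetic properties of Ap\'ery-like numbers}, Compos. Math. \textbf{154} (2018), 249--274. Statements are numbered as in arXiv:1310.4131.

\bibitem{DS} E. Deutsch and B. E. Sagan, \emph{Congruences for Catalan and Motzkin numbers and related sequences}, J. Number Theory \textbf{117} (2006), 191--215.

\bibitem{Gessel} I. Gessel, \emph{Some congruences for Ap\'ery numbers}, J. Number Theory \textbf{14} (1982), 362--368.

\bibitem{Gorodetsky} O. Gorodetsky, \emph{New representations for all sporadic Ap\'ery-like sequences, with applications to congruences}, Exp. Math. \textbf{32} (2023), 641--656.

\bibitem{MV} A. Mellit and M. Vlasenko, \emph{Dwork's congruences for the constant terms of powers of a Laurent polynomial}, Int. J. Number Theory \textbf{12} (2016), 313--321; arXiv:1306.5811.

\bibitem{Mihailescu} P. Mih\u{a}ilescu, \emph{Primary cyclotomic units and a proof of Catalan's conjecture}, J. Reine Angew. Math. \textbf{572} (2004), 167--195.

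\bibitem{Straub} A. Straub, \emph{Gessel--Lucas congruences for sporadic sequences}, arXiv:2301.12248.

\bibitem{Zsigmondy} K. Zsigmondy, \emph{Zur Theorie der Potenzreste}, Monatsh. Math. Phys. \textbf{3} (1892), 265--284.

\end{thebibliography}

\end{document}
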